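\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\renewcommand{\a}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\z}{\zeta}
\newcommand{\Amp}{\operatorname{Amp}}

\begin{document}

\title[Failure of continuous approximation]{Failure of continuous approximation for quasiplurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eyssidieux, Guedj and Zeriahi stated that in a big class whose polar and non-bounded loci agree, every $\theta$-plurisubharmonic function is a decreasing limit of exponentially continuous ones with minimal singularities. We show that this is false, even when one such function is assumed to exist. We also give short proofs, free of Monge-Amp\`ere equations, of a corrected statement, of the original statement on surfaces, and of its corollary on normal K\"ahler spaces.
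\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be a smooth closed real $(1,1)$-form on a compact K\"ahler manifold $X$, and assume that its class $\a$ is {\it big}: some $\p\in PSH(X,\theta)$ satisfies $\theta+dd^c\p\ge\omega$ for a K\"ahler form $\omega$. Here $dd^c=\frac i\pi\partial\overline\partial$.

A $\theta$-psh function has {\it minimal singularities} when it dominates every other one up to an additive constant. An example is the largest non-positive $\theta$-psh function $V_\theta$. The {\it polar locus} $P(\a)$ is the set $\{V_\theta=-\infty\}$. It lies in the closed set $NB(\a)$ of points near which $V_\theta$ is unbounded.

We call $\f$ {\it exponentially continuous} when $e^\f$ is continuous. We say that $\a$ has the {\it approximation property} if every $\theta$-psh function is a decreasing limit of exponentially continuous $\theta$-psh functions with minimal singularities.

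The main theorem of \cite{EGZ15} asserts that $\a$ has the approximation property whenever $P(\a)=NB(\a)$. The abstract of that paper states it under a stronger hypothesis, the existence of one exponentially continuous $\theta$-psh function with minimal singularities. We set out to simplify the proof. This cannot be done at full strength, because both statements are false.

\medskip
\noindent{\bf THEOREM A.}
{\it Each of the following occurs for the first Chern class $\a=\{\theta\}$ of a big line bundle on some projective manifold.
\begin{enumerate}
\item The set $P(\a)$ is not closed. In particular $P(\a)\neq NB(\a)$.
\item We have $P(\a)=NB(\a)$, but no $\theta$-psh function with minimal singularities is exponentially continuous.
\item There is an exponentially continuous $\theta$-psh function with minimal singularities, but some $\theta$-psh function is not a decreasing limit of exponentially continuous $\theta$-psh functions.
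\end{enumerate}}
\medskip

Item (1) answers a question raised in \cite{EGZ15}. Items (2) and (3) refute the two forms of its theorem.

The proof in \cite{EGZ15} was known to be incomplete. The comparison principle of \cite[\S3.2]{EGZ15} repeats the argument of \cite[Theorem 2.14]{EGZ11}, in which Streets found an error \cite{St}. The erratum \cite{EGZ17} recovers continuity on the ample locus $\Amp(\a)$ and leaves continuity at its boundary open. We know of no earlier counterexample.

The next result shows that the only obstruction lies in the restriction of envelopes to the complement of the ample locus. We write $P_\theta(h)$ for the largest $\theta$-psh function below a continuous function $h$.

\medskip
\noindent{\bf THEOREM B.}
{\it Let $\a$ be big and $S=X\setminus\Amp(\a)$. For every smooth $h$ the envelope $P_\theta(h)$ is continuous on $\Amp(\a)$. The class $\a$ has the approximation property if and only if $P_\theta(h)|_S$ is exponentially continuous for every smooth $h$.

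This is the case when $P(\a)=S$, and for every big class when $\dim X\le2$.}
\medskip

Continuity on $\Amp(\a)$ is well known, see \cite{BD}. What we add is the control of $P_\theta(h)$ as one approaches $S$.

The corollary drawn in \cite{EGZ15} remains true in full.

\medskip
\noindent{\bf THEOREM C.}
{\it On a compact normal K\"ahler space $(V,\omega_V)$, every $\omega_V$-psh function is a decreasing limit of smooth $\omega_V$-psh functions.}
\medskip

This is not new. For Hodge forms it is in \cite{CGZ}. In general Cho and Choi \cite{CC} derive the required continuous approximation from the continuity of Monge-Amp\`ere potentials, which rests on capacity estimates (see also \cite{GGZ}). Our proof needs only a local convolution and one gluing before Richberg's theorem is applied.

\smallskip

The counterexamples combine three known ideas.

- Lesieutre \cite{Les} used an eigenclass of a Cremona transformation to produce a diminished base locus that is not Zariski closed. We follow this scheme with the Wehler involutions (see \cite{CO}), and arrange that the poles accumulate at a point where the potential is finite.

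- Split projective bundles turn an irrational boundary class into a big line bundle. This goes back to Cutkosky \cite{Cut}. For their use with minimal singularities, see \cite{Koi} and compare \cite[Example 5.4]{BEGZ}.

- Poles accumulating at a non-polar point obstruct regularization, as in Forn\ae ss's example on a non-pseudoconvex domain (see \cite{FW}).

\medskip

\noindent{\it Plan of the note.} Section \ref{sec:normal} proves Theorem C and section \ref{sec:big} proves Theorem B. Section \ref{sec:dyn} constructs a vector bundle carrying very few psh functions, from which Theorem A is deduced in section \ref{sec:counter}. Items (1) and (2) use nothing from sections \ref{sec:normal} and \ref{sec:big} beyond \S\ref{sec:facts}.

\section{The case of normal K\"ahler spaces}\label{sec:normal}

\subsection{Envelopes and standard facts}\label{sec:facts}

For continuous $h$ we set
$$
P_\theta(h):=\sup\{u\in PSH(X,\theta)\ |\ u\le h\}.
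$$
The upper semi-continuous regularization of this supremum is a competitor. Hence $P_\theta(h)$ is $\theta$-psh, and it has minimal singularities. The same holds on a normal space, where regularized suprema of psh functions are psh \cite{Dem85}.

If $\f$ is $\theta$-psh and $h_j$ are smooth functions decreasing to $\f$, then $\f\le P_\theta(h_j)\le h_j$. Thus, as in \cite{EGZ15},
\begin{equation}\label{eq:env}
P_\theta(h_j)\searrow\f .
\end{equation}

We use three classical facts on complex manifolds.
\begin{enumerate}[(F1)]
\item An inequality between quasi-psh functions that holds almost everywhere holds everywhere.
\item A psh function defined outside an analytic set of codimension at least $2$ has a unique psh extension \cite{GR}.
\item Kiselman's minimum principle \cite{Kis}: let $\Omega$ be a connected manifold and $Q\subset\R^k$ be open and convex. If $v(x,\tau)$ is psh on $\Omega\times(Q+i\R^k)$ and independent of $\operatorname{Im}\tau$, then $\inf_\tau v(\cdot,\tau)$ is psh or identically $-\infty$.
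\end{enumerate}

\subsection{Continuous approximations on a normal space}

\begin{thm}\label{thm:normal}
Let $(V,\omega_V)$ be a compact normal K\"ahler space and $h$ a continuous function on $V$. Then $u=P_{\omega_V}(h)$ is continuous.
\end{thm}

We work at a point of maximal jump, as in \cite{Kol,CC}, but replace the capacity estimates by the bump construction of Perron's method.

\begin{proof}
We may assume $h\ge0$, so that $0\le u\le h$. Let $u_*$ be the lower semi-continuous regularization of $u$, and fix $0<\e<1$. The upper semi-continuous function $(1-\e)u-u_*$ attains its maximum $m$ at a point $x_0$. It suffices to prove $m\le0$, since $\e\to0$ then gives $u\le u_*$.

Suppose $m>0$. Embed a neighborhood of $x_0$ in $\C^N$ so that $x_0=0$ and $\omega_V=dd^cf$ with $f-|z|^2$ psh. Extend $u+f$ to an ambient psh function and convolve. This gives continuous $\omega_V$-psh functions $u_k\searrow u$ near the closure of a small set $\Omega=V\cap\{|z|<r\}$. Choose $0<\eta<\min(m,\e r^2)$ and consider the continuous $\omega_V$-psh functions
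$$
w_k:=(1-\e)u_k-\e|z|^2-m+\eta .
$$
Their decreasing limit is $<h$ on $\overline\Omega$ and $<u_*$ on $\partial\Omega$. Since $h$ and $u_*$ are lower semi-continuous, compactness gives the same inequalities for some $w_k$.

In particular $w_k<u$ near $\partial\Omega$. The function equal to $\max(u,w_k)$ on $\Omega$ and to $u$ elsewhere is therefore $\omega_V$-psh and lies below $h$. Hence $w_k\le u$ on $\Omega$, and $w_k\le u_*$ there by continuity. But
$$
w_k(x_0)\ge(1-\e)u(x_0)-m+\eta=u_*(x_0)+\eta ,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{eq:env} and Theorem \ref{thm:normal}, an $\omega_V$-psh function $\f$ is a decreasing limit of continuous ones $u_j$. By Richberg's theorem \cite{R}, a continuous $\omega_V$-psh function is a uniform limit of smooth ones. Choose smooth $\omega_V$-psh functions $\f_j$ with $|\f_j-u_j-2^{-j}|\le2^{-j-2}$. They decrease to $\f$.
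\end{proof}

\section{Envelopes in a big setting}\label{sec:big}

In this section $h$ is smooth and $u=P_\theta(h)$. We fix a K\"ahler form $\omega$, with distance $d$, and a quasi-psh function $\p\le0$ such that $\theta+dd^c\p\ge\omega$.

\subsection{A lower bound for the envelope}

Following \cite{BD}, we build a competitor from a Kiselman transform of $u$. We do so in charts and patch in the manner of \cite{BK}.

Choose finitely many charts $z^i:\Omega_i\to\{|z|<4\}$ such that the sets $\{|z^i|<1\}$ cover $X$, and write $\theta=dd^cf_i$ on $\Omega_i$. For $|z^i(x)|<2$ and $0<t<1$ set
$$
m_i(x,t):=\sup\{(u+f_i)(y)\ |\ |z^i(y)-z^i(x)|\le t\}-f_i(x).
$$
This is a convex non-decreasing function of $\log t$. For $0<\delta\le c<1$ set
$$
U_i(x):=\inf_{0<t<\delta}\{m_i(x,t)-c\log(t/\delta)\}\ \ge\ u(x).
$$
The function $m_i(x,|e^\tau|)+f_i(x)$ is psh in $(x,\tau)$, so $U_i$ is $\theta$-psh by (F3).

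\begin{lem}\label{lem:lower}
There is $C>1$ such that, whenever $0<\delta\le c\le 1/C$,
$$
u\ge U_i+Cc\,(\p-1)\quad\text{on }\{|z^i|<1\}.
$$
\end{lem}

\begin{proof}
All constants below are independent of $c$ and $\delta$. The changes of charts and the $f_i$ are Lipschitz on compact sets. So there is $K>1$ with $m_i(x,t/K)\le m_j(x,t)+Kt$ wherever both sides are defined. It follows that $U_i\le U_j+C_1c$, with $C_1=K+\log K$. Put
$$
U(x):=\max\big\{U_i(x)+C_1c\,(1-|z^i(x)|^2)\ \big|\ |z^i(x)|<2\big\}.
$$
A term with $|z^i(x)|^2\ge2$ is dominated by any term with $|z^j(x)|<1$. Hence $U$ is locally a maximum of finitely many quasi-psh functions, and $\theta+dd^cU\ge-C_2c\,\omega$. Since $u\le h$ and $\delta\le c$, we also have $U\le h+C_3c$.

Take $c$ so small that $\e:=C_2c<1$. Then $(1-\e)U+\e\p$ is $\theta$-psh and lies below $h+C_4c$, hence below $u+C_4c$. The lemma follows, because $U$ is uniformly bounded above and $U\ge U_i$ on $\{|z^i|<1\}$.
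\end{proof}

\subsection{Approaching the non-ample locus}

\begin{lem}\label{lem:approach}
Let $x_k\neq y_k$ be two sequences converging to $x$. Assume that $u(y_k)\to u(x)$ and $\p(x_k)=O(|\log d(x_k,y_k)|)$. Then $u(x_k)\to u(x)$.
\end{lem}

\begin{proof}
By upper semi-continuity we may assume $u(x)>-\infty$, and only a lower bound is needed. Choose $i$ with $|z^i(x)|<1$ and set $r_k=|z^i(x_k)-z^i(y_k)|$. Then
$$
u(y_k)-o(1)\le m_i(x_k,r_k)\le m_i(x_k,\sqrt{r_k})\le u(x)+o(1),
$$
so both middle terms tend to $u(x)$. Therefore
$$
c_k:=r_k+\frac{m_i(x_k,\sqrt{r_k})-m_i(x_k,r_k)}{\frac12|\log r_k|}=o\Big(\frac1{|\log r_k|}\Big).
$$
By convexity, $m_i(x_k,t)\ge m_i(x_k,r_k)+c_k\log(t/r_k)$ for $t<r_k$. Lemma \ref{lem:lower} with $\delta=r_k$ and $c=c_k$ now gives
$$
u(x_k)\ge m_i(x_k,r_k)+Cc_k(\p(x_k)-1)=u(x)+o(1).
$$
\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite[Theorem 3.17]{Bou} we can choose $\p$ with analytic singularities exactly along $S$. It is locally bounded on $\Amp(\a)$, and $\p=O(|\log d(\cdot,S)|)$ near $S$ by the \L ojasiewicz inequality. Lemma \ref{lem:approach} with $y_k=x$ shows that $u$ is continuous on $\Amp(\a)$.

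Assume that $e^u|_S$ is continuous, and let $x_k\notin S$ tend to $x\in S$. Lemma \ref{lem:approach}, with $y_k$ a point of $S$ nearest to $x_k$, gives $u(x_k)\to u(x)$. Thus $e^u$ is continuous on $X$. If this holds for all smooth $h$, then \eqref{eq:env} yields the approximation property.

Conversely, let exponentially continuous $\theta$-psh functions $\f_j$ decrease to $u$. By compactness $\f_j\le h+\e_j$ with $\e_j\to0$. Hence $\f_j-\e_j\le u\le\f_j$, and $e^u$ is continuous as a uniform limit.

If $P(\a)=S$, then $e^u|_S=0$ and the criterion applies. If $X$ is a curve, $S$ is empty.

Let finally $X$ be a surface. The Zariski decomposition \cite{Bou} writes $\a=\a'+\{N\}$, with $\a'$ nef and big and $N$ an effective $\R$-divisor such that every positive current in $\a$ dominates $[N]$. Adding a potential of $[N]$ preserves exponential continuity, so we may assume that $\a$ is nef. Then $S$ is a finite union of curves $\Gamma$ with $\a\cdot\Gamma=0$ \cite{CT}. On the normalization $\nu:\tilde\Gamma\to\Gamma$ we have $\nu^*\theta=dd^cf$ with $f$ smooth. By the maximum principle $u\circ\nu+f$ is constant, possibly $-\infty$. So $e^u$ is continuous on each $\Gamma$, hence on $S$.
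\end{proof}

\section{Dynamical tools}\label{sec:dyn}

\subsection{A pseudo-automorphism}

Let $\mathcal F\simeq\C^{27}$ be the space of forms of tridegree $(2,2,2)$ on $(\C^2)^3$, with a norm invariant under permutation of the three factors. Set
$$
\hat Y:=\{(F,x,y,z)\in(\mathcal F\setminus0)\times(\C^2\setminus0)^3\ |\ F(x,y,z)=0\}.
$$
The group $(\C^*)^4$ acts by scaling the four entries. The quotient $Y$ is a $\PP^{25}$-bundle over $(\PP^1)^3$, hence a projective manifold.

A {\it weight of degree} $d=(d_0,\dots,d_3)\in\R^4$ is a psh function $G\not\equiv-\infty$ on $\hat Y$ such that
$$
G(t_0F,t_1x,t_2y,t_3z)=G(F,x,y,z)+\textstyle\sum_i d_i\log|t_i| .
$$
It is the same thing as a psh metric on the $\R$-line bundle $\OO(d)$, restricted from $\PP^{26}\times(\PP^1)^3$ to $Y$. The degrees of weights thus form the pseudoeffective cone $\mathcal K$ of $Y$, which is closed and contains no line.

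At a point of $\hat Y$ the binary quadratic form $F(\cdot,y,z)$ vanishes at $x$. Hence
\begin{equation}\label{eq:factor}
F(w,y,z)=\det(w,x)\det(w,x')\qquad(w\in\C^2)
\end{equation}
for a unique $x'\in\C^2$, which depends holomorphically on the point. Define
$$
g(F,x,y,z):=(F',y,z,x'),\qquad F'(w_1,w_2,w_3):=F(w_3,w_1,w_2).
$$
The subsets $I=\{F(\cdot,y,z)\equiv0\}$ and $I'=\{F(x,y,\cdot)\equiv0\}$ have codimension $2$ in $\hat Y$. The map $g$ is a biholomorphism $\hat Y\setminus I\to\hat Y\setminus I'$, because \eqref{eq:factor} also determines $x$ from $x'\ne0$.

Scaling by $(t_0,\dots,t_3)$ multiplies $x'$ by $t_0t_1^{-1}t_2^2t_3^2$. By (F2), composition with $g$ therefore induces a bijection $g^*$ from weights of degree $d$ to weights of degree
$$
Td:=(d_0+d_3,\,-d_3,\,d_1+2d_3,\,d_2+2d_3).
$$
The degrees $M_1=(1,1,1,0)$ and $M_2=(1,0,1,1)$ satisfy $TM_1=M_2$ and $TM_2=3M_2-M_1$. Let $\la=(3+\sqrt5)/2$, so that $\la+\la^{-1}=3$, and set
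$$
\beta_+:=\la M_2-M_1=(\la-1,-1,\la-1,\la),\qquad\beta_-:=\la M_1-M_2 .
$$
Then $T\beta_\pm=\la^{\pm1}\beta_\pm$ and $(\la^2-1)M_1=\beta_++\la\beta_-$.

\begin{lem}\label{lem:cone}
If $a\beta_++b\beta_-\in\mathcal K$, then $a\ge0$ and $b\ge0$.
\end{lem}

\begin{proof}
We have $T\mathcal K=\mathcal K$. Applying $\la^{-n}T^{\pm n}$ and letting $n\to\infty$ shows that $a\beta_+$ and $b\beta_-$ lie in $\mathcal K$. The same argument applied to $M_1\in\mathcal K$ gives $\beta_\pm\in\mathcal K$, hence $-\beta_\pm\notin\mathcal K$.
\end{proof}

\subsection{An invariant curve}

Let $F_0\in\mathcal F$ be given in affine coordinates by
$$
F_0=x^2+y^2+z^2-\tfrac32(xy+yz+zx)+x^2y+y^2z+z^2x-\tfrac{17}4xyz .
$$
It is cyclically symmetric, so $F_0'=F_0$. Direct substitution gives
$$
F_0(w,2s,4s)=(1+2s)(w-s)(w-8s).
$$
Thus $p(s):=(F_0,(1,s),(1,2s),(1,4s))$ lies in $\hat Y$ for all $s\in\C$, and
\begin{equation}\label{eq:orbit}
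g(p(s))=(1,1,1,1+2s)\cdot p(2s)\qquad(s\neq-\tfrac12).
\end{equation}
In particular $p(0)\notin I$ is a fixed point of $g$. Set
$$
s_k:=-2^{-k-1},\qquad\rho(s):=\sum_{k\ge0}\la^{-k}\log|1-s/s_k| .
$$
The function $\rho$ is subharmonic on $\C$ and exponentially continuous on $\C^*$. Its poles are the points $s_k\to0$, whereas $\rho(0)=0$.

\begin{lem}\label{lem:green}
There is a weight $G_+$ of degree $\beta_+$ with $G_+(p(0))=0$. Every weight $G$ of degree $\beta_+$ satisfies $G\circ p=c+\rho$ for some $c\in[-\infty,+\infty)$.
\end{lem}

\begin{proof}
The first assertion is the usual construction of a dynamical Green function. Let $a_0=\log(|F||x||y|)+C$, a weight of degree $M_1$, and $a_n=(g^*)^na_0$. Then
$$
a_1=\log(|F||y||z|)+C,\qquad a_2=\log(|F||z||x'|)+C .
$$
By \eqref{eq:factor}, $|x||x'|\le C_0|F||y|^2|z|^2$ for some $C_0$. Taking $C=\log C_0$ gives $a_2+a_0\le3a_1$. Pulling back, we get
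$$
a_{n+2}-\la a_{n+1}\le\la^{-1}(a_{n+1}-\la a_n)
$$
almost everywhere. By induction and (F1),
$$
a_{n+1}\le\la a_n+\la^{-n}(a_1-\la a_0)\quad\text{on }\hat Y .
$$
As $a_1-\la a_0$ is continuous, $\la^{-n}a_n$ is decreasing up to a locally uniformly summable error. Its limit vanishes at the fixed point $p(0)$, so it is a weight. Its degree is $\lim\la^{-n}T^nM_1=\beta_+/(\la^2-1)$, and we take for $G_+$ the appropriate multiple.

Now let $G$ have degree $\beta_+$, with $G\circ p\not\equiv-\infty$. The weights $G_n=\la^n(g^*)^{-n}G$ also have degree $\beta_+$. Put $v_n=G_n\circ p$. By \eqref{eq:orbit} we have $v_n(s)=\la^{-1}v_{n+1}(2s)+\log|1+2s|$, hence
$$
v_0(s)=\la^{-n}v_n(2^ns)+\sum_{k<n}\la^{-k}\log|1-s/s_k| .
$$
Homogeneity gives $v_n(s)\le2(\la-1)\log^+|s|+C_n$, so $dd^cv_n$ has mass at most $2(\la-1)$. Letting $n\to\infty$ yields $dd^cv_0=dd^c\rho$. Thus $v_0=\rho+H$ with $H$ harmonic on $\C$. Since $\rho\ge0$ for $|s|\ge1$, the function $H$ has a logarithmic upper bound and is constant.
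\end{proof}

\subsection{A bundle with few plurisubharmonic functions}

We isolate the irrational ray $\R_+\beta_+$ by means of two honest line bundles on $B:=Y\times Y$,
$$
L_1:=\OO(-M_1)\boxtimes\OO(M_1-M_2),\qquad L_2:=\OO(M_2)\boxtimes\OO(2M_2-M_1).
$$
For $m\in\R^2$ we have
$$
m_1L_1+m_2L_2=\OO(d)\boxtimes\OO(Td-d),\qquad d=-m_1M_1+m_2M_2 .
$$
Let $W$ be the total space of $L_1^*\oplus L_2^*$, with points $\z=(\z_1,\z_2)$, and let $W^\circ=\{\z_1\ne0,\ \z_2\ne0\}$. A psh function $\Phi\not\equiv-\infty$ on $W^\circ$ has {\it degree} $m$ if
$$
\Phi(t_1\z_1,t_2\z_2)=\Phi(\z)+m_1\log|t_1|+m_2\log|t_2| .
$$
Such functions are the psh metrics on $m_1L_1+m_2L_2$.

A point of $\hat Y\times\hat Y$ determines a frame of each tautological bundle, hence of $L_1^*$ and $L_2^*$. This defines a morphism $q:\hat Y\times\hat Y\to W^\circ$. Composition with $q$ identifies the psh functions of degree $m$ with the psh functions on $\hat Y\times\hat Y$ that have degree $d$ in the first variable and $Td-d$ in the second. Set
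$$
\sigma(s):=q(p(s),p(0))\in W^\circ\qquad(s\in\C).
$$

\begin{lem}\label{lem:ray}
If $\Phi$ is psh of degree $m$, then $m=a(1,\la)$ with $a\ge0$. If $a>0$, then $\Phi\circ\sigma=c+a\rho$ for some $c\in[-\infty,+\infty)$.

Moreover there is a psh function $R$ on $W$ such that
$$
R(t\z)=R(\z)+\log|t|\quad(t\in\C^*),\qquad R(\sigma(0))=0 .
$$
\end{lem}

\begin{proof}
Restricting $\Phi\circ q$ to general slices shows that $d$ and $Td-d$ lie in $\mathcal K$. Write $d=a\beta_++b\beta_-$. Then
$$
Td-d=a(\la-1)\beta_++b(\la^{-1}-1)\beta_- ,
$$
so Lemma \ref{lem:cone} forces $b=0$ and $a\ge0$. This means $m=a(1,\la)$. If $a>0$, then $a^{-1}\Phi\circ q(\cdot,p(0))$ is a weight of degree $\beta_+$ or is identically $-\infty$, and Lemma \ref{lem:green} applies.

Define $R$, of degree $(1,\la)/(1+\la)$, by
$$
(1+\la)\,R(q(\hat y_1,\hat y_2))=G_+(\hat y_1)+(\la-1)G_+(\hat y_2).
$$
In local frames, $(1+\la)R$ is the sum of $\log|\z_1|+\la\log|\z_2|$ and a psh function on the base. So $R$ extends to a psh function on $W$.
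\end{proof}

A psh function $u$ on $W$ is constant on the zero section, which is compact and connected. We denote this constant by $u(0)$. We call $u$ {\it invariant} if it is unchanged by the rotations of $\z_1$ and of $\z_2$.

\begin{prop}\label{prop:key}
Let $u$ be a psh function on $W$ that is bounded from below.
\begin{enumerate}[(a)]
\item If $u$ is invariant, then $u\circ\sigma$ is continuous on $\C^*$.
\item In all cases $u(t\sigma(s_k))\le u(0)$ for every $k\ge0$ and $t\in\C^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $u$ is invariant. For $m\in\R^2$ and $\z\in W^\circ$ set
$$
\Phi_m(\z):=\inf_{\tau\in\R^2}\{u(e^{\tau_1}\z_1,e^{\tau_2}\z_2)-m_1\tau_1-m_2\tau_2\}.
$$
By (F3), $\Phi_m$ is psh of degree $m$ or identically $-\infty$. The submean inequality and upper semi-continuity give $\Phi_0=u(0)$.

The function $\tau\mapsto u(e^{\tau_1}\z_1,e^{\tau_2}\z_2)$ is finite and convex, so it has a supporting affine function at $\tau=0$. Hence $u=\sup_m\Phi_m$ on $W^\circ$. Lemma \ref{lem:ray} now gives constants $c_a\in[-\infty,+\infty)$ such that
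$$
u\circ\sigma=\chi\circ\rho,\qquad\chi(r):=\max\Big\{u(0),\ \sup_{a>0}(c_a+ar)\Big\}.
$$
In particular $u(\sigma(s_k))=u(0)$.

The function $\chi$ is convex and non-decreasing. It is finite on $\R$ because $\rho$ is unbounded above. So $u\circ\sigma$ is continuous on $\C^*$ away from the $s_k$. It is also continuous at each $s_k$, since it is upper semi-continuous and attains its minimum there. This proves (a).

For (b), apply the equality just obtained to the invariant psh function $\z\mapsto\max_{|t_1|=|t_2|=|t|}u(t_1\z_1,t_2\z_2)$.
\end{proof}

\section{The counterexamples}\label{sec:counter}

\subsection{A polar locus that is not closed}

Let $A$ be an ample line bundle on $B$, with a metric of curvature $\omega_A>0$. Let $\pi:X_0\to B$ be the bundle of lines in
$$
E:=\OO\oplus L_1^*\oplus L_2^*\oplus A^*\oplus A^* .
$$
We now write $\z=(\z_0,\dots,\z_4)$ for points of $E$, and $|\z|^2=\sum|\z_i|^2$, using any smooth metrics on $L_1$ and $L_2$. The form $\theta_0=dd^c\log|\z|$ represents $\a_0=c_1(\OO_{X_0}(1))$. A function $\f$ on $X_0$ is $\theta_0$-psh exactly when $\f+\log|\z|$ is psh on the complement of the zero section of $E$. Thus
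$$
\ell_0:=\log\frac{|\z_0|}{|\z|},\qquad
\ell_1:=R(\z_1,\z_2)-\log|\z|,\qquad
\ell_2:=\frac12\log\frac{|\z_3|^2+|\z_4|^2}{|\z|^2}
$$
are $\theta_0$-psh. Consider the submanifolds
$$
S:=\{\z_3=\z_4=0\},\qquad Z:=S\cap\{\z_0=0\},
$$
of codimensions $2$ and $3$ in $X_0$.

We have $\theta_0+dd^c\ell_2\ge\pi^*\omega_A$, and $\theta_0$ is positive on the fibers of $\pi$. For small $\e>0$ the form $\omega=\e\theta_0+(1-\e)\pi^*\omega_A$ is therefore K\"ahler, and $\p=(1-\e)\ell_2\le0$ satisfies
\begin{equation}\label{eq:psi}
\theta_0+dd^c\p\ge\omega,\qquad\p\ge\log d(\cdot,S)-C .
\end{equation}
In particular $\a_0$ is big.

We identify $W$ with $S\setminus Z$ by setting $\z_0=1$. A $\theta_0$-psh function $\f\ge\ell_0-C$ then induces a psh function on $W$, bounded from below,
$$
u_\f:=(\f+\log|\z|)(1,\z_1,\z_2,0,0).
$$

\begin{proof}[Proof of Theorem A(1)]
Let $v=V_{\theta_0}$. For $t\neq0$, Proposition \ref{prop:key}(b) gives
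$$
(v+\log|\z|)(t,\sigma(s_k),0,0)=\log|t|+u_v(t^{-1}\sigma(s_k))\le\log|t|+u_v(0).
$$
The left-hand side is subharmonic in $t\in\C$, so it equals $-\infty$ at $t=0$. Hence the points $[0:\sigma(s_k):0:0]$ belong to $P(\a_0)$. Their limit $[0:\sigma(0):0:0]$ does not, because $\ell_1$ is finite there.
\end{proof}

\subsection{Adding an exceptional divisor}\label{sec:blowup}

The following operation makes a submanifold polar without changing the potentials elsewhere. Let $\mu:X\to X'$ be the blow-up of a projective manifold along a submanifold of codimension at least $2$. Write the current of integration on the exceptional divisor as $[D]=\theta_D+dd^c\log|s_D|$, with $\theta_D$ smooth.

If $\theta'$ represents a big class on $X'$, then $\theta:=\mu^*\theta'+\theta_D$ represents a big class on $X$, and
\begin{equation}\label{eq:bij}
PSH(X',\theta')\to PSH(X,\theta),\qquad\f\mapsto\tilde\f:=\f\circ\mu+\log|s_D|
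\end{equation}
is a bijection. Indeed, if $\tilde\f$ is $\theta$-psh, then $\tilde\f-\log|s_D|$ is $\theta'$-psh outside the center of $\mu$, and it extends by (F2).

By (F1), this bijection and its inverse preserve inequalities, decreasing limits and minimal singularities. Since $\f$ is bounded above, $e^{\tilde\f}$ is continuous on $X$ if and only if $e^\f$ is continuous outside the center.

\begin{proof}[Proof of Theorem A(2)]
Apply this to $(X_0,\theta_0)$ with center $Z$, and let $\a=\{\theta\}$. The function $\max(\ell_0,\ell_2)$ is locally bounded outside $Z$. So \eqref{eq:bij} gives $P(\a)=NB(\a)=D$.

Suppose that $\tilde\f$ is exponentially continuous with minimal singularities. Then $\f\ge\max(\ell_0,\ell_1)-C$, and $\f$ is continuous outside $Z$. Thus $u_\f$ is continuous on $W$ and $u_\f\ge\max(0,R)-C$. For every $t>0$, Proposition \ref{prop:key}(b) yields
$$
\log t-C\le u_\f(t\sigma(0))=\lim_{k\to\infty}u_\f(t\sigma(s_k))\le u_\f(0).
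$$
This is absurd for large $t$.
\end{proof}

\subsection{Conclusion}

For the last example we make all of $S$ polar, after a first blow-up that retains the values of the potentials along $\sigma$.

\begin{proof}[Proof of Theorem A(3)]
The algebraic map $\sigma$ extends to a morphism $\PP^1\to S$. It is an embedding, because its composition with the projection to the first factor $\PP^1$ of $Y$ is the identity. Let $\Sigma$ be its image.

Let $\mu_1:X_1\to X_0$ be the blow-up of $\Sigma$. The strict transform $S_1$ of $S$ is smooth of codimension $2$. Let $(X,\theta)$ be obtained from $(X_1,\mu_1^*\theta_0)$ as in \S\ref{sec:blowup}, with center $S_1$.

By (F2), the $\mu_1^*\theta_0$-psh functions are the $\f\circ\mu_1$ with $\f\in PSH(X_0,\theta_0)$. Call $\f$ {\it good} if $e^{\f\circ\mu_1}$ is continuous on $X_1\setminus S_1$. In view of \eqref{eq:bij}, we must find a good function with minimal singularities, and a $\theta_0$-psh function that is not a decreasing limit of good ones.

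Near a point of $\Sigma$ choose coordinates $(s,w',w'')$ with $\Sigma=\{w'=w''=0\}$ and $S=\{w''=0\}$. The ratio $|w''|/|(w',w'')|$ extends continuously to the blow-up and vanishes exactly on $S_1$. This has two consequences:
\begin{enumerate}[(i)]
\item $d(\cdot,\Sigma)\le C\,d(\cdot,S)$ on the image of any compact subset of $X_1\setminus S_1$;
\item near $0$, the map $\sigma$ has a continuous lift to $X_1\setminus S_1$.
\end{enumerate}

\smallskip
\noindent{\it A good function with minimal singularities.}
Let $v=V_{\theta_0}=P_{\theta_0}(0)$. The form $\theta_0$ is unchanged by the rotations of $\z_1$ and $\z_2$, so $u_v$ is invariant. By Proposition \ref{prop:key}(a), $v\circ\sigma$ is continuous on $\C^*$.

As $s\to\infty$, the two components of $\sigma(s)$ have norms of order $|s|^{-2}$ and $|s|^2$. Hence $\sigma(\infty)$ lies on the section $\{[0:0:\z_2:0:0]\}$. By Lemma \ref{lem:ray} there is no psh function of degree $(0,1)$, so $v=-\infty$ on this section. Thus $e^v|_\Sigma$ is continuous except possibly at $\sigma(0)$.

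Take a convergent sequence in $X_1\setminus S_1$, with image $x_k\to x\neq\sigma(0)$. We claim that $v(x_k)\to v(x)$. Passing to subsequences, there are three cases.
\begin{itemize}
\item If $x\notin\Sigma$, then $x\notin S$, and Lemma \ref{lem:approach} applies with $y_k=x$.
\item If all $x_k$ lie in $\Sigma$, the claim has just been proved.
\item If $x\in\Sigma$ and no $x_k$ lies in $\Sigma$, let $y_k\in\Sigma$ be nearest to $x_k$. Then $v(y_k)\to v(x)$. By (i) and \eqref{eq:psi}, $\p(x_k)\ge\log d(x_k,y_k)-C$, so Lemma \ref{lem:approach} applies again.
\end{itemize}
Choose $C$ such that $\ell_0+C>0\ge v$ near $\sigma(0)$. Then $\max(v,\ell_0+C)$ is good and has minimal singularities.

\smallskip
\noindent{\it A function that cannot be approximated.}
Let $\f=\max(\ell_0-1,\ell_1)$, so that $u_\f=\max(-1,R)$. Suppose that good functions $\f_j$ decrease to $\f$. By (ii), each $u_{\f_j}\circ\sigma$ is continuous at $0$. Proposition \ref{prop:key}(b) then gives $u_{\f_j}(\sigma(0))\le u_{\f_j}(0)$. Letting $j\to\infty$ we obtain
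$$
0=u_\f(\sigma(0))\le u_\f(0)=-1,
$$
a contradiction.
\end{proof}

None of the classes constructed here is nef. We do not settle whether every big and semi-positive class has the approximation property, as asserted in \cite[Theorem 2.3]{EGZ15}. This holds on surfaces by Theorem B, and for the pull-back of a K\"ahler class to a resolution of a normal space by Theorem \ref{thm:normal}.

\end{document}
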